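# The exact growth of the constant in the generalized maximum principle and in global gradient estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the constant in the generalized maximum principle for elliptic operators in divergence form grows with the size $k$ of the drift. The leading coefficients are only measurable and the drift may be unbounded. In a ball of radius $R$ the constant is $(kR)^{1-n}e^{kR}$, up to a bounded factor. In a Lipschitz domain the exponent is $k$ times the inradius. The correction to this exponential is an explicit power, depending on the ellipticity ratio, if the leading matrix is symmetric, and is $\exp(Ck^{1/3})$ otherwise. We deduce Lipschitz and $C^{1,\alpha}$ estimates in which the Hölder norms of the coefficients enter only polynomially, and we give examples of optimality. This answers a question of Sirakov and Souplet and sharpens their estimates.

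## 1. Introduction

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded open set and let
$$\mathcal Lu=\operatorname{div}(A\nabla u+b_1u)+b_2\cdot\nabla u+cu,\qquad b:=b_1+b_2 .$$
We study weak solutions $u\in H^1(\Omega)$ of
$$-\mathcal Lu\le f\ \text{ in }\Omega,\qquad u^+\in H^1_0(\Omega).\tag{1.1}$$
We normalize the lower ellipticity constant to $1$ and assume that $A$ is measurable and
$$A\xi\cdot\xi\ge|\xi|^2,\quad |A\xi|\le\Lambda|\xi|,\qquad b_1,b_2\in L^q,\quad c\in L^{q/2},\quad f\in L^p,\tag{1.2}$$
where $q\in(n,\infty]$ and $p\in(n/2,\infty]$. Except in Theorem 2.2, we also assume
$$\operatorname{div}b_1+c\le0\quad\text{in }\mathcal D'(\Omega).\tag{1.3}$$

The generalized maximum principle [GT, Theorem 8.16] bounds $\sup u$ by a multiple of $\|f^+\|_{L^p}$. Sirakov and Souplet [SS1, Theorem 2.1], extending a result of Le Balc'h [LeB], quantified this multiple. Write $d=\operatorname{dist}(\cdot,\partial\Omega)$. For $\Omega=B_R$, $A,b_1\in C^\alpha$ and $c,f\in L^q$, they proved
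$$\sup_{B_R}\frac ud\le Ce^{CMR}R^{1-n/q}\|f^+\|_{L^q},\tag{1.4}$$
together with a $C^{1,\alpha}$ bound of the same form. Here
$$M=[A]_\alpha^{1/\alpha}+\|b_1\|_\infty+[b_1]_\alpha^{1/(1+\alpha)}+\|b_2\|_q^{1/(1-n/q)}+\|c\|_q^{1/(2-n/q)}.$$
The norms are taken uniformly over balls of radius $r_0$, where $r_0^{-1}=M+r_\Omega^{-1}$. The length $r_\Omega$ is the scale at which $\partial\Omega$ can be flattened [SS1, Section 3], and $r_{B_R}=c(n)R$. In a $C^{1,\bar\alpha}$ domain the exponent in [SS1] is proportional to the geodesic diameter and also contains $r_\Omega^{-1}$.

The recent paper [SS2] develops these results. Its bounds are still exponential in $[A]_\alpha^{1/\alpha}$ and in the geodesic diameter, with an unspecified constant in the exponent. Whether an $L^\infty$ bound of the form (1.4) holds for measurable $A$ is posed as an open problem in [SS1, Remark 2.2].

We answer that question positively and identify the true size of the constant:

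- the exponent is exactly the size of the drift times the *inradius*;
- the regularity of the coefficients and of the boundary enters only polynomially;
- the factor in front of the exponential is found up to a bounded constant in balls and, for symmetric $A$, in the class of domains with exterior balls of a given radius;
- for nonsymmetric $A$, the exponent has a second term of order $k^{1/3}$.

In balls we also treat operators for which (1.3) fails.

**Notation.** The letters $C,c_0$ denote positive constants depending only on $n,p,q,\Lambda$, and also on $\alpha,\bar\alpha$ in gradient bounds. There we always take $0<\alpha<\min(\bar\alpha,1-n/q)$, with $\bar\alpha=1$ for balls. We write $\rho_\Omega=\sup d$ for the inradius and $(h)_{x,r}$ for the mean of $h$ over $B_r(x)$. Given $k>0$ and a function $h$, extended by zero, we set
$$\langle h\rangle_p=\sup_{x\in\mathbb R^n}\big((|h|^p)_{x,1/k}\big)^{1/p},\qquad \langle h\rangle_\infty=\|h\|_\infty .$$
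Thus $\langle h\rangle_p\le Ck^{n/p}\|h\|_{L^p}$. The size of the drift is measured by any $k$ such that
$$\langle b\rangle_q\le k.\tag{1.5}$$
This holds if $|b|\le k$. It also holds with $k=C(M+r_\Omega^{-1})$, because the $L^q$ norm of $b$ on balls of radius $r_0$ is at most $Cr_0^{n/q-1}$.

## 2. Main results in a ball

### 2.1. Estimates under the sign condition

**Theorem 2.1.** *Let $\Omega=B_R$. Assume (1.2), (1.3), (1.5) and $kR\ge1$, and set*
$$\mathcal K=(kR)^{1-n}e^{kR}.$$

*(i) Every solution of (1.1) satisfies*
$$\sup_\Omega u\le C\,\mathcal K\,k^{-2}\langle f^+\rangle_p.\tag{2.1}$$

*(ii) If $A\in C^\alpha$ and $f\in L^q$, then, with $H=k+[A]_\alpha^{1/\alpha}$,*
$$\sup_\Omega\frac ud\le CH\,\mathcal K\,k^{-2}\langle f^+\rangle_q.\tag{2.2}$$

*(iii) If in addition $b_1\in C^\alpha$ and $c\in L^q$, the solution $u\in H_0^1(\Omega)$ of $-\mathcal Lu=f$ satisfies, with $H'=k+M$,*
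$$\|\nabla u\|_\infty+(H')^{-\alpha}[\nabla u]_\alpha\le CH'\,\mathcal K\,k^{-2}\langle f\rangle_q.\tag{2.3}$$

With $k=C(M+R^{-1})$, part (i) solves the problem in [SS1, Remark 2.2]. Part (iii) and the maximum principle give back [SS1, Theorem 2.1]. The quantity $\mathcal K$ is optimal in all three estimates (Proposition 4.1).

**Remark 2.1.** For bounded $b$ and $f$, part (i) can also be obtained by Schwarz symmetrization. See [ALT], and [HNR], [LS] for related isoperimetric results. Rearrangements also give scale invariant bounds for measurable $A$ and unbounded coefficients [Sa]. Those methods work with global norms and the volume of $\Omega$. Ours uses only the local condition (1.5), and in general domains it detects the inradius.

### 2.2. Estimates without the sign condition

Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\mathcal L$. Its positivity is equivalent to the maximum principle, so it is necessary for any bound like (2.1).

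**Theorem 2.2.** *Let $0\le\kappa\le1/k\le R$ and $N\ge1$. Assume that (1.2) holds in $B_{R+\kappa}$ and that*
$$k\langle b\rangle_q+\langle c^-\rangle_{q/2}\le k^2,\qquad\langle b_1\rangle_q\le Nk,\qquad\langle c\rangle_{q/2}\le Nk^2 .$$
*Let $u$ solve (1.1) in $B_R$ and let $\varepsilon>0$. The following hold, with constants that may also depend on $N$.*

*(i) If $\lambda_1(B_R)>0$, then $\sup u\le C_\varepsilon\,\lambda_1(B_R)^{-1}e^{(2+\varepsilon)kR}\langle f^+\rangle_p$.*

*(ii) If $\kappa>0$ and $\lambda_1(B_{R+\kappa})\ge0$, then $\sup u\le C_\varepsilon(k\kappa)^{-C}e^{(2+\varepsilon)kR}k^{-2}\langle f^+\rangle_p$.*

In the situation of (ii), [SS1, Theorem 2.3] requires Hölder continuous coefficients and has the constant $e^{C(M+1/\kappa)R}$.

Section 3 treats general domains and Section 4 states the optimality results. Section 5 collects preliminary facts. The estimates are proved in Sections 6 and 7, and the examples are constructed in Section 8.

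## 3. Extensions to general domains

Let $\rho\ge1/k$, $\theta\in(0,1]$ and $\delta\in[1/k,\rho]$. We consider two geometric conditions.

**(G1)** Each $x\in\Omega$ is within distance $\rho$ of a point $z$ such that $|B_{1/k}(z)\setminus\Omega|\ge\theta|B_{1/k}|$.

**(G2)** Each $x\in\Omega$ is within distance $\rho$ of a ball of radius $\delta$ which is disjoint from $\Omega$.

Take $\rho=\max(\rho_\Omega,1/k)$. Then a Lipschitz domain satisfies (G1) with $\theta$ independent of $k$, and a convex domain satisfies (G2) with $\delta=\rho$. We define
$$\nu=\sqrt{\frac{\Lambda+1}2},\qquad\sigma_\pm=\frac{n-1}2\,(\nu\pm1).$$
The following is our principal result.

**Theorem 3.1.** *Let $\Omega$ be a bounded open set and assume (1.2), (1.3), (1.5). Then every solution of (1.1) satisfies (2.1), where one may take:*

*(a) under (G1),*
$$\mathcal K=\theta^{-1}\exp\big(k\rho+C(k\rho)^{1/3}\big);$$

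*(b) under (G1), if $A$ is symmetric,*
$$\mathcal K=\theta^{-1}(k\rho)^{(n-1)\nu}e^{k\rho};$$

*(c) under (G2), if $A$ is symmetric,*
$$\mathcal K=(k\rho)^{\sigma_-}(\rho/\delta)^{\sigma_+}e^{k\rho}.$$

**Theorem 3.2.** *In any of the cases of Theorem 3.1, suppose that $\Omega$ is a $C^{1,\bar\alpha}$ domain. Then parts (ii) and (iii) of Theorem 2.1 hold with the corresponding $\mathcal K$, after adding $r_\Omega^{-1}$ to $H$ and $H'$.*

Every $C^{1,\bar\alpha}$ domain satisfies (G1) with $\rho=\max(\rho_\Omega,1/k)$ and $\theta=c_0\min(1,kr_\Omega)^n$. So, compared with [SS1, Theorem 3.1], the diameter disappears, and $[A]_\alpha$ and $r_\Omega$ leave the exponent.

**Remark 3.1.** If $u\in H^1_0(\Omega)$ and $-\mathcal Lu=1$, testing with the first eigenfunction of the adjoint gives $\lambda_1\sup u\ge1$. Hence
$$\lambda_1(\Omega)\ge c_0k^2/\mathcal K$$
for the domains in Theorems 2.1 and 3.1. This sharpens the lower bound for $\lambda_1$ in [SS2, Section 2.2]. For $A=I$, bounded drifts and a fixed $C^2$ domain, the rate $e^{-(1+o(1))k\rho_\Omega}$ is contained in the barrier argument of Hamel, Rossi and Russ [HRR].

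## 4. Optimality of the estimates

Let $\mathcal B(\Omega,k)$ be the supremum of $k^2\sup u$ over all solutions of (1.1) with $f=1$, $b_1=c=0$, $|b|\le k$ and $A$ as in (1.2). Let $\mathcal B_s(\Omega,k)$ be the same supremum over symmetric $A$.

**Proposition 4.1.** *(i) If $kR\ge1$, $\mathcal L=\Delta-k\frac x{|x|}\cdot\nabla$ and $f=1$, the solution in $H_0^1(B_R)$ satisfies the reverse of (2.1), (2.2) and (2.3), with $c_0$ in place of $C$.*

*(ii) The number $2$ in Theorem 2.2(ii) cannot be lowered.*

The quantities $\mathcal B$ and $\mathcal B_s$ increase with $\Omega$, by Lemma 5.1 below. So for *every* bounded Lipschitz domain, as $k\to\infty$,
$$\log\mathcal B_s(\Omega,k)=k\rho_\Omega+O(\log k),\qquad\log\mathcal B(\Omega,k)=k\rho_\Omega+O(k^{1/3}).$$
The next two results show that both powers in Theorem 3.1(c), and the power $1/3$ in Theorem 3.1(a), are exact.

**Proposition 4.2.** *Let $\Lambda>1$ and $1/k\le\delta\le\rho$. There is a bounded open set $\Omega$ satisfying (G2) such that*
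$$\mathcal B_s(\Omega,k)\ge c_0(k\rho)^{\sigma_-}(\rho/\delta)^{\sigma_+}e^{k\rho}.$$

**Proposition 4.3.** *Let $\Lambda>1$ and let $\Omega=\{x_1^2+\frac12(x_2^2+\dots+x_n^2)<1\}$, which has inradius $1$. Then $\mathcal B(\Omega,k)\ge c_0\exp(k+c_0k^{1/3})$ for $k\ge2$.*

The skew part of $A$ acts as an incompressible flow. That such flows can increase exit times in domains other than balls was shown in [INRZ].

We do not determine the best constant in front of $(k\rho)^{1/3}$. Nor do we claim that the power of $H$ in (2.2) is optimal when $[A]_\alpha^{1/\alpha}$ is much larger than $k$.

## 5. Auxiliary results

**Lemma 5.1.** *Let $u$ solve (1.1) and let $U$ be $u^+$ extended by zero.*

*(i) If (1.2) holds in an open set $\Omega'\supset\Omega$, then $-\mathcal LU\le f^+\chi_\Omega$ in $\Omega'$.*

*(ii) Assume (1.3). Extend $A$ by $I$ and $b,f$ by zero, and set $\mathcal L_0=\operatorname{div}(A\nabla\,\cdot)+b\cdot\nabla$. Then $-\mathcal L_0U\le f^+$ in $\mathbb R^n$.*

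*Proof.* Let $\varphi\ge0$ be smooth with compact support, and test (1.1) with $\psi=\varphi\min(U/\varepsilon,1)\in H^1_0(\Omega)$. The terms in which the truncation is differentiated are
$$\frac1\varepsilon\int_{\{0<u<\varepsilon\}}\varphi\,(A\nabla u+b_1u)\cdot\nabla u\ \ge\ -\int_{\{0<u<\varepsilon\}}\varphi|b_1||\nabla u| .$$
The right side tends to $0$ with $\varepsilon$, which gives (i).

For (ii), write the tested inequality as
$$\int(A\nabla u\cdot\nabla\psi-\psi\,b\cdot\nabla u)+\int\big(b_1\cdot\nabla(u\psi)-cu\psi\big)\le\int f\psi .$$
The second integral is nonnegative by (1.3), since $0\le u\psi\in H_0^1(\Omega)$. Drop it and let $\varepsilon\to0$ as before. ∎

All our statements are invariant under dilations, so in the proofs of the $L^\infty$ bounds we take $k=1$. We also take $p=q/2$, after lowering one of the two exponents. In Lemma 5.2 and in the next inequality, constants may depend on upper bounds for $\langle b_1\rangle_q$, $\langle b_2\rangle_q$ and $\langle c\rangle_p$.

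We use the weak Harnack inequality [GT, Theorem 8.18 and the end of Section 8.10]. If $v\ge0$ and $\mathcal Lv\le0$ in $B_{4r}(x)$, with $r\le2$, then
$$(v)_{x,r}\le C\inf_{B_r(x)}v.\tag{5.1}$$

Fix a probability density $\zeta_0\in C_c^\infty(B_1)$ and set $\zeta=|B_1|^{-1}\chi_{B_1}*\zeta_0$. We write $\overline h=h*\zeta$. Note that $|\overline h|\le\langle h\rangle_1$.

**Lemma 5.2.** *Let $v>0$ satisfy $\mathcal Lv\le0$ in $B_8(x)$, and let $w=\log v$. Then*
$$\operatorname{div}(A\nabla w+b_1)+A\nabla w\cdot\nabla w+b\cdot\nabla w+c\le0\tag{5.2}$$
*in the sense of distributions, and*
$$\int_{B_2(x)}|\nabla w|^2\le C,\qquad c_0(v)_{x,2}\le e^{\overline w(x)}\le C\inf_{B_2(x)}v.\tag{5.3}$$

*Proof.* By (5.1), $v$ is locally bounded away from zero. Testing with $\varphi/v$ gives (5.2). Testing (5.2) with the square of a cutoff function and using Young's inequality gives the gradient bound. By Jensen's inequality, $\inf_{B_2(x)}v\le e^{\overline w(x)}\le\overline v(x)\le C(v)_{x,2}$. We conclude by (5.1). ∎

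We will also use the following rescaled form of the classical $C^{1,\alpha}$ estimate.

**Theorem A** ([SS1, Theorem 3.2]). *Let $\Omega$ be a bounded $C^{1,\bar\alpha}$ domain, $A,b_1\in C^\alpha$ and $b_2,c,f\in L^q$. If $u\in H^1_0(\Omega)$ and $-\mathcal Lu=f$, then*
$$\|\nabla u\|_\infty+r_0^\alpha[\nabla u]_\alpha\le C\Big(r_0^{-1}\|u\|_\infty+r_0^{1-n/q}\sup_{x\in\Omega}\|f\|_{L^q(\Omega\cap B_{r_0}(x))}\Big).$$

## 6. Proofs of the $L^\infty$ and gradient estimates (Theorems 2.1, 3.1 and 3.2)

We study the logarithm of $\sup u-u$, as in the classical proof of [GT, Theorem 8.16]. Averaging the logarithm of a supersolution against a Gaussian is Nash's idea [Na]. Norris and Stroock [NS] developed it to obtain sharp exponents in heat kernel lower bounds. Here we first mollify the logarithm, keeping track of the flux, and then optimize the width of the Gaussian along a segment.

### 6.1. A smooth differential inequality

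By homogeneity we may assume $\langle f^+\rangle_p\le\varepsilon_0$, with $\varepsilon_0\in(0,1)$ fixed below. The function $U$ of Lemma 5.1 is bounded [GT, Theorem 8.17]. Set
$$m=\log(1+\sup U).$$
We must show that $m\le\log\mathcal K+C$.

**Lemma 6.1.** *There exist a point $x_0\in\Omega$ and, on $\mathbb R^n$, a smooth function $W\ge0$, a smooth vector field $Z$ and a smooth skew matrix field $J$ with the following properties. The fields $\nabla W,Z,J$ have compact support and are bounded by $C$. The field $X=\nabla W+Z+J\nabla W$ satisfies*
$$\operatorname{div}X+\tfrac12|\nabla W|^2+\mu^{-1}|Z|^2\le\tfrac12+\tfrac18e^{-W}\tag{6.1}$$
*with $\mu=4\Lambda^2$. Moreover*
$$W(x_0)\le C,\qquad W(z)\ge m+\log|B_1(z)\setminus\Omega|-C\quad\text{for all }z.\tag{6.2}$$
*If $A$ is symmetric, then $J=0$ and we may take $\mu=\Lambda-1$. (If $\Lambda=1$, then $Z=0$ and its term is omitted.)*

*Proof.* Let $v=1+\sup U-U\ge1$. By Lemma 5.1, $(\mathcal L_0-f^+/v)v\le0$ in $\mathbb R^n$, so Lemma 5.2 applies at every point. Set $w=\log v$ and $W=\overline w$. Choose $x_0\in\Omega$ with $\inf_{B_2(x_0)}v\le2$. Since $v=e^m$ outside $\Omega$, (6.2) follows from (5.3).

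Write $A=I+E+J_0$, where $J_0$ is skew and $E$ is symmetric with $0\le E\le(\Lambda-1)I$. By (5.2) and Young's inequality,
$$\operatorname{div}(A\nabla w)+\tfrac12|\nabla w|^2+E\nabla w\cdot\nabla w\le\tfrac12|b|^2+f^+/v .$$
We convolve this with $\zeta$. By (1.5), $\overline{|b|^2}\le1$. By (5.3), $\overline{f^+/v}\le C\varepsilon_0e^{-W}$, and we fix $\varepsilon_0$ so that $C\varepsilon_0\le1/8$.

Put $J=\overline{J_0}$ and $Z=Z_1+Z_2$, where
$$Z_1=\overline{E\nabla w},\qquad Z_2=\overline{J_0\nabla w}-J\nabla W .$$
Then $X=\overline{A\nabla w}$. The Cauchy–Schwarz inequality gives
$$|Z_1|^2\le(\Lambda-1)\,\overline{E\nabla w\cdot\nabla w},\qquad|Z_2|^2\le\Lambda^2\big(\overline{|\nabla w|^2}-|\nabla W|^2\big).$$
This proves (6.1) in both cases. The bounds on $\nabla W$ and $Z$ follow from (5.3). ∎

### 6.2. Integration along a segment

Choose orthonormal coordinates $x=(s,y)\in\mathbb R\times\mathbb R^{n-1}$ with $x_0=0$. Let $r:[0,l]\to[1,\infty)$ be Lipschitz, with $r(0)+|r'|\le C$. Let $\xi$ be a standard Gaussian vector in $\mathbb R^{n-1}$, and write $\mathbb E_sh$ for the expectation of $h(s,r(s)\xi)$.

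**Lemma 6.2.** *We have*
$$\mathbb E_lW\le C+l+\int_0^l\Big\{\frac{n-1}2\Big[\Big(r'-\frac1r\Big)^2+\frac\mu{2r^2}\Big]+C\Big[(r')^4+\frac1{r^4}+\frac{\|J\|_\infty}r\Big]\Big\}\,ds .$$

*Proof.* Let $\varrho(s,y)$ be the density of $r(s)\xi$. With $y=r\xi$, set
$$\mathbf t=(1,r'\xi),\qquad\Theta=-\nabla\log\varrho=\Big(\frac{r'}r(n-1-|\xi|^2),\ \frac\xi r\Big).$$
We drop the subscript $s$. Then $\mathbb E\Theta=0$, and differentiation and integration by parts give
$$(\mathbb Eh)'=\mathbb E[\mathbf t\cdot\nabla h],\qquad\mathbb E\operatorname{div}X=(\mathbb EX_1)'+\mathbb E[\Theta\cdot X].$$

Let $Y=\nabla W-e_1$ and $P=\mathbf t-e_1-\Theta$. We have
$$\tfrac12|\nabla W|^2-\tfrac12=Y_1+\tfrac12|Y|^2,\qquad(\mathbb EW)'=1+\mathbb E[\mathbf t\cdot Y].$$
Averaging (6.1) therefore yields
$$(\mathbb E[W+X_1])'\le1+\mathbb E\Big[P\cdot Y-\tfrac12|Y|^2-\Theta\cdot Z-\tfrac{|Z|^2}\mu-\Theta\cdot J\nabla W+\tfrac18e^{-W}\Big].$$
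Completing the squares and using $\mathbb E|\Theta|\le C/r$, we get
$$(\mathbb E[W+X_1])'\le1+\mathbb E\Big[\tfrac12|P|^2+\tfrac\mu4|\Theta|^2-\tfrac12|Y-P|^2+\tfrac18e^{-W}\Big]+\frac{C\|J\|_\infty}r.\tag{6.3}$$

We next absorb the term $e^{-W}$. Since $|Y|\le C$ and $P_1=-\Theta_1$,
$$\mathbf t\cdot\nabla W\ge1-|Y-P|-T,\qquad T:=C|r'|(1+|\xi|^2).$$
For $a\ge0$, the number $2a-\frac12$ is at most $2a^2$ and at most $Ca^4$. Hence
$$1\le2\,\mathbf t\cdot\nabla W+2|Y-P|^2+CT^4 .$$
Multiplying by $e^{-W}\le1$ and averaging,
$$\tfrac18\mathbb Ee^{-W}\le-\tfrac14(\mathbb Ee^{-W})'+\tfrac14\mathbb E|Y-P|^2+C(r')^4 .$$
Finally,
$$\mathbb E|P|^2=(n-1)\Big[\Big(r'-\frac1r\Big)^2+\frac{2(r')^2}{r^2}\Big],\qquad\mathbb E|\Theta|^2=(n-1)\,\frac{1+2(r')^2}{r^2}.$$
Insert these relations in (6.3), use $(r'/r)^2\le(r')^4+r^{-4}$, and integrate over $[0,l]$. The functions $X_1$ and $e^{-W}$ are bounded, and $\mathbb E_0W\le W(x_0)+Cr(0)\le C$. ∎

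*Proof of Theorem 3.1.* (a) Given any point $z$, choose coordinates so that $z=le_1$, and take $r=(1+\min(s,l-s))^{2/3}$. The integrand in Lemma 6.2 is at most $C/r$. Since $r(l)=1$ and $|\nabla W|\le C$, we obtain
$$W(z)\le l+C(1+l)^{1/3},\qquad l=|z-x_0|.\tag{6.4}$$
Now take the point $z$ that (G1) associates with $x_0$, and use (6.2).

(c) Choose coordinates so that the ball given by (G2) for $x_0$ is $B=B_\delta((l+\delta)e_1)$, with $l\le\rho$. Take
$$r(s)^2=2\nu\min(1+s,\ \delta+l-s).$$
Then $|r'|=\nu/r$, so $\int_0^l((r')^4+r^{-4})\,ds\le C$. Since $1+\mu/2=\nu^2$, the main term of the integrand in Lemma 6.2 is
$$(n-1)\,\frac{\nu|r'|-r'}r .$$
This equals $\sigma_-/(1+s)$ where $r$ increases and $\sigma_+/(\delta+l-s)$ where $r$ decreases. As $J=0$,
$$\mathbb E_lW\le C+l+\sigma_-\log(1+l)+\sigma_+\log(1+l/\delta).\tag{6.5}$$

By (6.2) and $\delta\ge1$, we have $W\ge m-C$ on $\overline B$. The distance from $(l,y)$ to $B$ is at most $|y|^2/(2\delta)$, and $r(l)^2\le2\nu\delta$. Since $|\nabla W|\le C$, it follows that $\mathbb E_lW\ge m-C$. With (6.5), this proves (c).

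(b) Let $z=le_1$ be given by (G1), and use the same function $r$ with $\delta=1$. Then (6.5) holds and $W(z)\le\mathbb E_lW+C$. We conclude by (6.2), since $\sigma_-+\sigma_+=(n-1)\nu$. ∎

### 6.3. The ball

*Proof of Theorem 2.1(i).* By (6.2), $W\ge m-C$ on $\partial B_R$. If $|x_0|>R/2$ or $R\le4$, then (6.4) gives $m\le R/2+CR^{1/3}$, which suffices. So assume $|x_0|\le R/2$ and $R>4$.

Let $t=|x-x_0|$, $\omega=(x-x_0)/t$ and $Y=\nabla W-\omega$. Since $2\partial_tW+|Y|^2=1+|\nabla W|^2\ge1$,
$$\tfrac18e^{-W}\le-\tfrac14\partial_te^{-W}+\tfrac18|Y|^2 .$$
Since $J\omega\cdot\omega=0$, we also have $|X\cdot\omega-1|\le C(|Y|+|Z|)$.

Set $V=X+(W+\frac14e^{-W})\omega$. Using $\operatorname{div}(t^{1-n}\omega)=0$ and (6.1), we find
$$\begin{aligned}t^{n-1}\operatorname{div}(t^{1-n}V)&\le1-\frac{n-1}t+\frac Ct(|Y|+|Z|)-\frac38|Y|^2-\frac{|Z|^2}{4\Lambda^2}\\&\le1-\frac{n-1}t+\frac C{t^2}.\end{aligned}$$

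Multiply by $t^{1-n}$ and integrate over $B_R\setminus B_1(x_0)$. On the inner sphere $|V|\le C$. On $\partial B_R$ we have $t\ge R/2$, so the flux of $t^{1-n}X$ is bounded. There the normal component of $t^{1-n}\omega$ is positive and has integral $|\mathbb S^{n-1}|$. Let $T(\omega)$ be the distance from $x_0$ to $\partial B_R$ in the direction $\omega$. We obtain
$$m\le C+\frac1{|\mathbb S^{n-1}|}\int_{\mathbb S^{n-1}}\big(T-(n-1)\log T\big)\,d\omega .$$
Since $T\ge R/2$ and $T(\omega)+T(-\omega)\le2R$, this gives $m\le C+R-(n-1)\log R$. ∎

### 6.4. Gradient bounds

*Proof of Theorem 3.2 and Theorem 2.1(ii), (iii).* For the ball we put $\rho=R$ and note that $r_\Omega^{-1}\le Ck$. In all cases $r_0\le r_\Omega\le C\rho_\Omega\le C\rho$ and $k\rho\le C\mathcal K$. A covering argument shows that the term containing $f$ in Theorem A is at most
$$C\max(r_0,1/k)\langle f\rangle_q\le C\mathcal Kk^{-1}\langle f\rangle_q .$$
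So (2.3) follows from Theorem A and from (2.1) applied to $\pm u$.

For (2.2), let $u_0\in H_0^1(\Omega)$ solve $-\mathcal L_0u_0=f^+$. By Lemma 5.1 and the maximum principle, $u\le u_0\le\|\nabla u_0\|_\infty\,d$. For the operator $\mathcal L_0$, either $r_0>1/k$, or the contribution of $b$ to $M$ is at most $Ck$ by (1.5). In both cases
$$r_0^{-1}\le C\big(k+[A]_\alpha^{1/\alpha}+r_\Omega^{-1}\big).$$
Now apply (2.3) to $u_0$. ∎

## 7. Proof of Theorem 2.2

Again $k=1$ and $p=q/2$, and we take $\varepsilon\in(0,1)$. Constants may depend on $N$.

**Lemma 7.1.** *Let $R'\ge1$. Suppose that in $B_{R'}$ we have $\langle b_1\rangle_q,\langle c\rangle_p\le N+1$, $\beta:=\langle b\rangle_q\le1$ and $\beta+\langle c^-\rangle_p\le1+\varepsilon$. Let $v>0$ satisfy $\mathcal Lv\le0$ in $B_{R'}$. If $t\le1/4$ and $B_{4t}(x)\cup B_{4t}(y)\subset B_{R'}$, then*
$$(v)_{x,t}\le C_\varepsilon t^{-C}e^{(1+2\varepsilon)|x-y|}\inf_{B_t(y)}v .$$

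*Proof.* Let $w=\log v$, $W=\overline w$ and $X=\overline{A\nabla w+b_1}$. By (5.3), $|X|+|\nabla W|\le C$ in $B_{R'-8}$. If $\beta>0$, we use $|b||\nabla w|\le\frac\beta2|\nabla w|^2+\frac1{2\beta}|b|^2$ in (5.2). After convolution,
$$\operatorname{div}X+(1-\beta/2)|\nabla W|^2\le1-\beta/2+\varepsilon .$$
We average over balls of radius $r=C_1/\varepsilon$, with $C_1$ large. For $x\in B':=B_{R'-r-8}$ this gives
$$(|\nabla W|^2)_{x,r}\le1+2\varepsilon+C/r\le(1+2\varepsilon)^2 .$$
So $x\mapsto(W)_{x,r}$ is $(1+2\varepsilon)$-Lipschitz in $B'$, and it differs from $W$ by at most $Cr$. By (5.3), the claim holds when $x,y\in\overline{B'}$ and $t=1/4$.

In general, let $x',y'$ be the projections of $x,y$ on $\overline{B'}$, or the origin if $B'$ is empty. Then $|x'-y'|\le|x-y|$. The balls $B_t(x)$ and $B_{1/4}(x')$ are joined by a Harnack chain of at most $C_\varepsilon+C\log(1/t)$ balls, and likewise for $y$. Apply (5.1) along both chains. ∎

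*Proof of Theorem 2.2.* We use the following properties of $\lambda_1$, recalled in [SS1, Appendix]. It has a positive eigenfunction, is the same for $\mathcal L$ and its adjoint $\mathcal L^*$, and is strictly decreasing in the domain. Its positivity gives the maximum principle and the solvability of the Dirichlet problem.

Applying (5.2) to the eigenfunction and testing with the square of a cutoff function in $B_1$ shows that $\lambda_1(B_{R'})\le C$ for $R'\ge1$.

In both parts $\lambda_1(B_R)>0$, so we may assume $f\ge0$, $0\le u\in H^1_0(B_R)$ and $-\mathcal Lu=f$. We may also assume $\sup u\ge\langle f\rangle_p>0$. Apply the Hölder estimate up to the boundary [GT, Theorem 8.29] on unit balls. It gives a constant $t_0\in(0,1/8]$ and a ball $B_{4t_0}(x)\subset B_R$ on which $u\ge\frac12\sup u$.

(i) Let $\varphi$ be the first eigenfunction of $\mathcal L^*$ in $B_R$, with $\sup\varphi=1$. For the same reason, $\varphi\ge1/2$ on a ball $B_{4t_0}(y)\subset B_R$, after decreasing $t_0$. The operator $\mathcal L^*$ has total drift $-b$ and potential $c$. So Lemma 7.1 gives $\varphi\ge C_\varepsilon^{-1}e^{-2(1+2\varepsilon)R}$ on $B_{t_0}(x)$. The claim now follows, after renaming $\varepsilon$, from
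$$\lambda_1\int u\varphi=\int f\varphi\le CR^n\langle f\rangle_p .$$

(ii) Let $t=t_0\kappa$. By linearity, at the cost of a factor $C(R/\kappa)^n$, we may assume from the start that $f$ is supported in $\overline{B_t(y)}$ for some $y\in B_R$. Let $h$ be the first eigenfunction in $B_{R+\kappa}$, so that $\mathcal Lh\le0$. Extend $u$ by zero and set $S=\max u/h$.

By Lemma 5.1(i), $\mathcal L(Sh-u)\le f$. The zero set of $Sh-u\ge0$ in $B_{R+\kappa}$ is nonempty and compact. It meets $\overline{B_t(y)}$, since otherwise (5.1) would make it open.

Let $\eta=\langle f\rangle_p/(\varepsilon\inf_{B_t(y)}h)$ and $v=(S+\eta)h-u$. Then $v>0$, $(\mathcal L-f/v)v\le0$ and $\langle f/v\rangle_p\le\varepsilon$. By the Harnack inequality for $h$,
$$\inf_{B_t(y)}v\le\eta\sup_{B_t(y)}h\le C\varepsilon^{-1}\langle f\rangle_p .$$

One endpoint $z\in\partial B_R$ of a chord through $x$ and $y$ satisfies $|x-z|+|y-z|\le2R$. We have $v\ge Sh$ on at least half of $B_t(z)$. Lemma 7.1, applied to $v$ and to $h$, gives
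$$S\inf_{B_t(z)}h\le2(v)_{z,t}\le C_\varepsilon t^{-C}e^{(1+2\varepsilon)|y-z|}\langle f\rangle_p,$$
$$\tfrac12\sup u\le S\,(h)_{x,t}\le C_\varepsilon t^{-C}e^{(1+2\varepsilon)|x-z|}S\inf_{B_t(z)}h .$$
Combining the two and renaming $\varepsilon$ proves (ii). ∎

## 8. Proofs of optimality

*Proof of Proposition 4.1.* Take $k=1$.

(i) The solution is radial, and $G=-u'$ is given by
$$G(r)=r^{1-n}e^r\int_0^re^{-\tau}\tau^{n-1}d\tau .$$
For $r\ge1/2$ this is comparable to $r^{1-n}e^r$. Hence $u(0)$ and $|u'(R)|$ are at least $c_0\mathcal K$. Since $H,H'\le C$ for this operator, the claim follows.

(ii) Let $h=\exp(-\sqrt{n^2+|x|^2})$, $c=-\Delta h/h$ and $\mathcal L=\Delta+c$. Then $|c|\le1$, and $\lambda_1\ge0$ in every ball because $\mathcal Lh=0$. With $\eta=\min(1,R-|x|)$, the Rayleigh quotient of $h\eta$ gives
$$\lambda_1(B_R)\le\frac{\int_{B_R}h^2|\nabla\eta|^2}{\int_{B_R}h^2\eta^2}\le CR^{n-1}e^{-2R}.$$
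For $f=1$ we have $\sup u\ge1/\lambda_1(B_R)$, as in Remark 3.1. ∎

*Proof of Proposition 4.2.* We construct a function $\phi$ with $\mathcal Le^\phi\le0$ that grows as fast as possible along the $2n$ segments from $0$ to $\pm e_i$. Let $\Sigma=\{\pm e_1,\dots,\pm e_n\}$ and $t(x)=\operatorname{dist}(x,\Sigma\cup\{0\})$. Write $x=(s,y)$ and set
$$\gamma_\pm=\tfrac12(1\pm1/\nu),\qquad\text{so that}\qquad\gamma_-+\gamma_+=1,\quad\gamma_-\gamma_+=\frac{\Lambda-1}{8\nu^2}.$$

**Step 1. The phase.** Let
$$D=\sqrt{(1-s)^2+2|y|^2},\qquad h=\tfrac12(1+s-D),\qquad\tau=\gamma_+\Big(1-\frac h{|x|}\Big).$$
Then
$$h\le s,\qquad\partial_sh\ge0,\qquad|\nabla h|^2=1-\tfrac14\big(1-(1-s)/D\big)^2 .$$
Let $a=1/(16n)$. Choose a smooth concave nondecreasing function $\psi$ with $\psi(\tau)=\tau$ for $\tau\le a/2$ and $\psi=a$ for $\tau\ge2a$. In the cone $\{s\ge(1-4a)|x|\}$ define
$$S=|x|\,(1-\psi(\tau)).$$
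Near the lateral boundary of the cone $\tau>2a$, so $S=(1-a)|x|$ there. Copy $S$ by rotation to the $2n$ disjoint cones around the points of $\Sigma$, and set $S=(1-a)|x|$ elsewhere.

The function $S$ is smooth off $\Sigma\cup\{0\}$, with $|\nabla^jS|\le C_jt^{1-j}$ in $B_2$ for $j\ge1$. Also $(1-a)|x|\le S\le|x|$, and $S=1$ on $\Sigma$. In the first cone,
$$\nabla S=\gamma_+\psi'\,\nabla h+(1-\gamma_+\psi'-\omega)\nabla|x|,\qquad\omega:=\psi-\tau\psi' .$$
Since $\omega'=-\tau\psi''$, we have $\frac a2(1-\psi')\le\omega\le2a(1-\psi')$. So the coefficient of $\nabla|x|$ is at least $\gamma_-$. Hence $\partial_sS\ge c_0$ and $|\nabla S|\le1-\omega$ in this cone, and $c_0\le|\nabla S|\le1$ everywhere.

Suppose that $|\nabla S|\to1$ along a sequence in the cone. Then $\psi'\to1$, $|\nabla h|\to1$ and $\nabla h-\nabla|x|\to0$. It follows that $(1-s)/D\to1$ and $x/|x|\to e_1$. Thus eventually $0<s<1$, and
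$$\eta:=|y|/\ell\to0,\qquad\text{where }\ell:=s(1-s).$$
Let $\mathcal T$ be the union of the $2n$ copies of $\{0<s<1,\ \eta<\eta_0\}$. We have shown that, for each $\eta_0>0$, $|\nabla S|$ is bounded away from $1$ outside $\mathcal T$. For small $\eta_0$, in the first copy we have $S=\gamma_-|x|+\gamma_+h$, and $t$ is comparable to $\ell$.

**Step 2. The operator.** By symmetry we compute in the first copy. Let $g=\gamma_-/s-\gamma_+/(1-s)$, so that $g'+g^2=-\gamma_-\gamma_+/\ell^2$. Taylor expansion in $y$ gives
$$\nabla S=\big(1+\tfrac12g'|y|^2+O(\eta^4),\ gy+O(\eta^3)\big),\qquad|\nabla S|^2=1-\gamma_-\gamma_+\eta^2+O(\eta^4).$$
Let $\Pi$ be the orthogonal projection on the hyperplane normal to $\big(1,(g+\frac1{4\nu\ell})y\big)$. Then
$$\Pi\nabla S=\Big(O(\eta^2),\ -\frac y{4\nu\ell}+O(\eta^3)\Big),\qquad(\Lambda-1)|\Pi\nabla S|^2=\tfrac12\gamma_-\gamma_+\eta^2+O(\eta^4).$$
Define
$$A=I+(\Lambda-1)(1-\eta^2/\eta_0^2)\,\Pi\ \text{ in }\mathcal T,\qquad A=I\ \text{ elsewhere},\qquad b=-k\frac{\nabla S}{|\nabla S|}.$$
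The matrix $A$ is symmetric, $I\le A\le\Lambda I$, and $A$ is locally Lipschitz off $\Sigma\cup\{0\}$. The error terms above do not depend on $\eta_0$. So for small $\eta_0$,
$$A\nabla S\cdot\nabla S-|\nabla S|=-\tfrac12\gamma_-\gamma_+\eta^4/\eta_0^2+O(\eta^4)\le-\eta^4\quad\text{in }\mathcal T.\tag{8.1}$$

Set $V=2A\nabla S-\nabla S/|\nabla S|$ and
$$\phi_0=\sigma_-\log(k|x|)-\sigma_+\sum_{z\in\Sigma}\log|x-z|,\qquad\phi_1=\frac1{k|x|}-\sum_{z\in\Sigma}\frac1{k|x-z|}-|x| .$$
In the first copy $V=e_1+O(\eta)$, uniformly in $\eta_0$. Hence, for small $\eta_0$ and large $k$,
$$kV\cdot\nabla\phi_1\le-c_0(k+t^{-2})\quad\text{in }\mathcal T.\tag{8.2}$$
We now fix $\eta_0$. Then $|\nabla A|\le C/t$.

On the axis $y=0$ we have $V=e_1$ and
$$\operatorname{div}(A\nabla S)=(n-1)\Big(g-\frac{\Lambda-1}{4\nu\ell}\Big)=-\frac{\sigma_-}s-\frac{\sigma_+}{1-s}=-\partial_s\phi_0+O(1).$$
The function $\operatorname{div}(A\nabla S)+V\cdot\nabla\phi_0$ is even in $y$, and its second derivatives in $\mathcal T$ are $O(t^{-3})$. Therefore
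$$\operatorname{div}(A\nabla S)+V\cdot\nabla\phi_0\le C(1+\eta^2/t)\quad\text{in }\mathcal T.\tag{8.3}$$

**Step 3. The supersolution.** Let $Q$ be a large constant, $\tilde\phi=\phi_0+Q\phi_1$ and $\phi=kS+\tilde\phi$. For $\mathcal L=\operatorname{div}(A\nabla\,\cdot)+b\cdot\nabla$,
$$\begin{aligned}e^{-\phi}\mathcal Le^\phi={}&k^2\big(A\nabla S\cdot\nabla S-|\nabla S|\big)+k\big(\operatorname{div}(A\nabla S)+V\cdot\nabla\tilde\phi\big)\\&+\operatorname{div}(A\nabla\tilde\phi)+A\nabla\tilde\phi\cdot\nabla\tilde\phi .\end{aligned}$$
Consider the set $B_2\cap\{kt\ge Q^2\}$. There $k\ge Q^2/2$ and $|\nabla\tilde\phi|+t|\nabla^2\tilde\phi|\le C(Q+1/t)$. So the second line is at most $C(k+t^{-2})$, with $C$ independent of $Q$.

In $\mathcal T$, (8.1)–(8.3) bound the whole expression by
$$-k^2\eta^4+Ck\eta^2/t+(C-c_0Q)(k+t^{-2})\le(C'-c_0Q)(k+t^{-2}).$$
Outside $\mathcal T$, Step 1 bounds it by $k^2(-c_0+C/Q)$. We fix $Q$ so large that $\mathcal Le^\phi\le0$ on the whole set.

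**Step 4. Conclusion.** If $k\rho\le4Q^2$, take $\Omega=B_\rho$ and use Proposition 4.1. Otherwise we may assume $k\delta\ge Q^2$. Indeed, raising $\delta$ to $Q^2/k$ strengthens (G2) and changes the claimed bound only by a constant factor. Rescale so that $\rho+\delta=1$, and let
$$\Omega=B_{\rho+1/\sqrt n}\setminus\bigcup_{z\in\Sigma}\overline{B_\delta(z)} .$$

We check (G2). If $|x|\le2/\sqrt n$, some $z\in\Sigma$ has $x\cdot z\ge|x|/\sqrt n$. Then $|x-z|\le1$, so $x$ is within distance $\rho$ of $B_\delta(z)$. If $|x|>2/\sqrt n$, then $x$ is within distance $\rho$ of the outer sphere.

On the spheres $\partial B_\delta(z)$ we have $S\ge1-\delta=\rho$. On the outer sphere $S\ge\rho+c_0$. Since $1/\delta\le k$, it follows that
$$\Phi:=\min_{\partial\Omega}\phi\ge k\rho+\sigma_-\log k+\sigma_+\log(1/\delta)-C .$$
Let $\chi$ be a smooth cutoff function which vanishes on $[0,Q^2]$ and equals $1$ on $[2Q^2,\infty)$. Set $u=e^\Phi-\chi(k|x|)e^\phi$. On the transition annulus, $|\phi|\le C$, $|\nabla\phi|+|\nabla A|\le Ck$ and $|\nabla^2\phi|\le Ck^2$. So $-\mathcal Lu\le Ck^2$ in $\Omega$, $u\le0$ on $\partial\Omega$ and $u(0)=e^\Phi$. Thus $\mathcal B_s(\Omega,k)\ge c_0e^\Phi$, which is the claim because $1/2\le\rho\le1$. ∎

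*Proof of Proposition 4.3.* Write $x=(x_1,y)$, $S=(x_1^2+|y|^2/2)^{1/2}$ and $\vartheta=|y|^2/(4S^2)\in[0,\frac12]$. Then
$$|\nabla S|^2=1-\vartheta,\qquad|\nabla S|-|\nabla S|^2\ge\vartheta/4,\qquad\Delta S\le n/S .$$
With $\varepsilon=\min(\frac1{16},\Lambda-1)$, let $A=I+J$, where
$$J=\varepsilon x_1\sin(k^{1/3}x_2)\,(e_1\otimes e_2-e_2\otimes e_1),\qquad\text{and let}\qquad b=-k\frac{\nabla S}{|\nabla S|}.$$
In $\Omega=\{S<1\}$ we have $x_1^2/S=S(1-2\vartheta)$ and $\cos(k^{1/3}x_2)\ge1-2k^{2/3}\vartheta$. Hence
$$\operatorname{div}(J\nabla S)=\varepsilon\sin(k^{1/3}x_2)\frac{x_2}{2S}-\varepsilon k^{1/3}\cos(k^{1/3}x_2)\frac{x_1^2}S\le1-\varepsilon k^{1/3}S+4\varepsilon k\vartheta .$$
Set $a(S)=k+\varepsilon k^{1/3}S-(2n+2)/S$. The preceding inequalities give
$$a(S)|\nabla S|^2+\Delta S+\operatorname{div}(J\nabla S)-k|\nabla S|\le0 .\tag{8.4}$$

The function
$$G(S)=\int_0^S(\tau/S)^{2n+2}\exp\Big(k(S-\tau)+\tfrac\varepsilon2k^{1/3}(S^2-\tau^2)\Big)\,d\tau$$
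is nonnegative, is $O(S)$ at $0$, and solves $G'=aG+1$. Let $u(x)=\int_{S(x)}^1G$. Then $u\in C^{1,1}(\overline\Omega)$ and $u=0$ on $\partial\Omega$. By (8.4), $-\mathcal Lu\le|\nabla S|^2\le1$. Keeping only $\tau\le1/k$ and $S\ge1-1/k$ in the double integral for $u(0)$, we find
$$u(0)\ge c_0k^{-2n-4}\exp\big(k+\tfrac\varepsilon2k^{1/3}\big),$$
which proves the claim. ∎
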